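\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation and conventions}
\newtheorem{setup}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\QQ{{\mathbb Q}}
\def\B{\mathbf{B}}\def\O{{\mathcal O}}\def\I{{\mathcal I}}
\def\LL{{\mathcal L}}\def\Z{{\mathcal Z}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\an{\mathrm{an}}
\def\vol{\operatorname{vol}}\def\Null{\operatorname{Null}}
\def\Der{\operatorname{Der}}

\begin{document}

\title[Nakamaye's theorem for big divisors]{Nakamaye's theorem for big divisors on singularities without moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
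Let $V$ be an irreducible component of the augmented base locus of a real divisor $D$ on a normal complex projective variety. We prove that restricted volumes along $V$ tend to zero at $D$, provided the singularities have no moduli transverse to $V$. They need not be isolated, log canonical or $\QQ$-Gorenstein. In particular, on a normal variety with countably many analytic singularity types, augmented base loci are described by moving intersection numbers, and moving Seshadri constants are continuous at every point. The main tool is a Harnack inequality for asymptotic orders of vanishing.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety and let $D$ be an $\RR$-Cartier $\RR$-divisor on $X$. The locus where $D$ fails to be ample is its augmented base locus \cite{n1,elmnp1}
\[ \B_+(D)=\bigcap_{D-L\ \text{ample}}\B(L), \]
where $L$ is a $\QQ$-Cartier $\QQ$-divisor and $\B(L)$ is its stable base locus.

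For nef $D$ this locus is the union of the subvarieties $V$ with $D^{\dim V}\cdot V=0$. This was proved by Nakamaye \cite{n1} on smooth varieties, by Cacciola and Lopez \cite{cl} when the non-lc locus has dimension at most one, by Cascini, McKernan and Musta\c{t}\u{a} \cite{cmm} in positive characteristic, and by Birkar \cite{bir} in general.

If $D$ is not nef, one has to count only moving intersection points. For a subvariety $V$ of dimension $d\ge1$, this is done by the restricted volume
\[ \vol_{X|V}(L)=\limsup_{m\to\infty}\frac{d!}{m^d}\dim\operatorname{Im}\big(H^0(X,mL)\to H^0(V,mL_{|V})\big). \]
We set
\[ \vol^+_{X|V}(D)=\inf_{L-D\ \text{ample}}\vol_{X|V}(L),\qquad \Null(D)=\bigcup_{\vol^+_{X|V}(D)=0}V. \]
The number $\vol^+_{X|V}(D)$ depends only on the numerical class of $D$, and it equals $D^d\cdot V$ if $D$ is nef. It is positive if $V\not\subseteq\B_+(D)$, because $D$ is then the sum of an ample divisor and of an effective one not containing $V$. Thus $\Null(D)\subseteq\B_+(D)$.

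The main theorem of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite{elmnp2} says that, if $X$ is \emph{smooth} and $V$ is an irreducible component of $\B_+(D)$, then $\vol^+_{X|V}(D)=0$. Equivalently,
\begin{equation}\label{lim}
\lim_{L\to D}\vol_{X|V}(L)=0,
\end{equation}
the limit being taken in $N^1(X)_\RR$.

On normal varieties, Boucksom, Cacciola and Lopez \cite{bcl} proved the weaker statement $\vol_{X|V}(D)=0$ for Cartier $D$ (see \cite{lop} for real divisors). As they point out, their argument gives neither \eqref{lim} nor Nakamaye's theorem. Murayama \cite[\S7.1]{mur} notes that \eqref{lim} is also what is needed to extend the continuity of moving Seshadri constants beyond smooth complex varieties. Passing to a resolution does not help, since it adds the exceptional locus to $\B_+$.

We prove \eqref{lim} under a hypothesis which restricts only how the singularities vary, and not how bad they are.

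\begin{defn}\label{mod}
Let $S\subseteq X$ be a subvariety. A $\CC$-derivation of $\CC(S)$ {\bf lifts} if it is induced by a $\CC$-derivation of $\O_{X,S}$ preserving the maximal ideal. We say that $X$ has {\bf no moduli transverse to} $V$ if there is a field $\CC\subseteq k\subseteq\O_{X,V}$ such that, for every subvariety $S\supsetneq V$, every $k$-derivation of $\CC(S)$ lifts.
\end{defn}

This is a transverse version of Saito's holonomicity condition \cite{sai}. Nothing is required along $V$ itself.

\begin{bthm}\label{main}
Let $X$ be a normal projective variety, let $D$ be an $\RR$-Cartier $\RR$-divisor and let $V$ be an irreducible component of $\B_+(D)$. If $X$ has no moduli transverse to $V$, then
\[ \lim_{L\to D}\vol_{X|V}(L)=0. \]
\end{bthm}

Say that a variety has \emph{countably many singularity types} if its analytic germs at closed points fall into at most countably many isomorphism classes.

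\begin{bcor}\label{count}
Let $X$ be a normal projective variety which, outside a closed subset of dimension at most $1$, has countably many singularity types. Then:
\begin{itemize}
\item[(i)] For every $\RR$-Cartier $\RR$-divisor $D$, \eqref{lim} holds for all irreducible components of $\B_+(D)$, and $\B_+(D)=\Null(D)$.
\item[(ii)] For every closed point $x\in X$, singular or not, the moving Seshadri constant $D\mapsto\varepsilon(\|D\|;x)$ is continuous on all of $N^1(X)_\RR$.
\end{itemize}
\end{bcor}

This applies, for instance, to products and symmetric products of arbitrary normal projective surfaces, whose non-lc locus can have codimension two. Moduli along $V$ are allowed as well.

\begin{bcor}\label{fam}
Let $X,D,V$ be as in the first sentence of Theorem \ref{main}. Let $U\to B$ be a morphism from an open subset of $X$ to a variety, whose general fibres have countably many singularity types. If $V\cap U$ dominates $B$, then \eqref{lim} holds.
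\end{bcor}

We do not settle the case of arbitrary normal varieties. The hypothesis of Theorem \ref{main} is used only in Proposition \ref{harnack}, and we do not know whether it can be removed.

The proof in \cite{elmnp2} rests on a linear lower bound, in $t$, for the order of vanishing of $D-tA$ along $V$, where $A$ is ample. We use no such bound. Instead we study orders of vanishing in a thin non-Archimedean tube around $V$. A Harnack inequality, proved stratum by stratum, controls them by their values on $V$ up to a large constant. Diskant's inequality absorbs the constant, and a gluing argument then produces sections which do not vanish on $V$.

Several ingredients come from earlier work. Differentiating sections to control base loci is the method of \cite{n2,elmnp2}. The gluing is an algebraic form of the Richberg-type gluing used by Collins and Tosatti \cite{ct}. Our use of almost equal volumes has an analogue in \cite{ddl}. Finally, we rely on the continuity of non-Archimedean envelopes, conjectured by Boucksom and Jonsson \cite{bj} and recently proved by Wu \cite{wu} and by Fang, Han and Xia \cite{fhx}.

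\section{Semivaluations and restricted volumes}

\begin{notn}
Varieties are irreducible and defined over $\CC$. The letter $L$, with or without decorations, denotes a $\QQ$-Cartier $\QQ$-divisor. We write $\fb(|mL|)$ for the base ideal of $|mL|$ and $\Z(\fa)$ for the zero set of an ideal $\fa$. Pull-backs of divisors are often omitted from the notation. Recall that $\B(L)\subseteq\B_+(D)$ if the class of $L$ is close enough to that of $D$, with equality if moreover $D-L$ is ample \cite[\S1]{elmnp1}.

A \emph{semivaluation} on a projective variety $X$ is a real valuation, trivial on $\CC$, of the function field of a subvariety, called its \emph{support}. The semivaluations form a compact Hausdorff space $X^{\an}$, on which $\RR_{>0}$ acts continuously by scaling. For every ideal $\fa$ the function $v\mapsto v(\fa)\in[0,+\infty]$ is continuous, and the valuations of $\CC(X)$ are dense in $X^{\an}$ \cite[\S\S1, 2]{bj}.
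\end{notn}

\begin{defn}
For $v\in X^{\an}$ we set
\[ \sigma_L(v)=\inf_m\tfrac1m\,v(\fb(|mL|))\in[0,+\infty]. \]
\end{defn}

For divisorial $v$ this is the number $v(\langle L\rangle)$ of \cite{cl}. The infimum is a decreasing limit along $m=j!$, so $\sigma_L$ is upper semicontinuous. It is homogeneous in $v$ and in $L$, subadditive in $L$, and zero for ample $L$. In particular $\sigma_{L'}\le\sigma_L$ if $L'-L$ is ample.

We use the following form of \cite[Thm.~6.1]{fhx}, \cite[Thm.~A]{wu}; see \cite[Lemma 5.17]{bj} for the reformulation in terms of continuity.

\medskip
\noindent{\bf Continuity of envelopes.} {\it Let $X$ be a normal projective variety, $H$ an ample $\QQ$-Cartier $\QQ$-divisor and $\phi:X^{\an}\to\RR$ a continuous function. Consider the functions $v\mapsto\lambda-v(s)/m$, with $\lambda\in\RR$ and $0\ne s\in H^0(X,mH)$, which are everywhere $\le\phi$. Their pointwise supremum is continuous.}
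\medskip

This supremum is the psh envelope of $\phi$, by Dini's lemma, because $H$-psh functions are decreasing limits of finite maxima of functions $\lambda-v(s)/m$.

\begin{prop}\label{cont}
Let $X$ be a normal projective variety. Then $\sigma_L$ is finite and continuous on the open set of semivaluations whose support is not contained in $\B_+(L)$.
\end{prop}

\begin{proof}
Let $v_0$ be in this set. Choose an effective ample Cartier divisor $G$ with $v_0(G)<\infty$ and $H=L+G$ ample. Choose a rational $\epsilon>0$ with $\B(L-\epsilon G)=\B_+(L)$. Let $g$ be the envelope of $\phi(v)=-\min\{v(G),1\}$.

Given $0\ne s\in H^0(X,mH)$, let $\theta\in[0,1]$ be minimal with $\operatorname{div}(s)\ge(1-\theta)mG$. By normality $v(s)\ge(1-\theta)m\,v(G)$ for all $v$, so $-\theta-v(s)/m\le\phi(v)$. The constant $-\theta$ is optimal. To see this, test on the trivial valuation if $\theta=0$, and otherwise on the order along a suitable component of $G$, scaled so that $v(G)=1$. Hence, where $v(G)<\infty$,
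\[ g(v)=\sup_{\theta\in[0,1]\cap\QQ}\big(-\theta-(1-\theta)v(G)-\sigma_{L+\theta G}(v)\big). \]
Subadditivity gives $\sigma_L\le(1+\frac\theta\epsilon)\sigma_L\le\sigma_{L+\theta G}+\frac\theta\epsilon\sigma_{L-\epsilon G}$. So on the open set where $v(G)+\frac1\epsilon\sigma_{L-\epsilon G}(v)<1$ the supremum is attained at $\theta=0$, and there $\sigma_L(v)=-g(v)-v(G)$ is continuous. This set contains a small multiple of $v_0$, and we conclude by homogeneity.
\end{proof}

Now let $V\not\subseteq\B_+(L)$ have dimension $d\ge1$. For $m$ sufficiently divisible, choose a resolution $V'\to V$ on which $\fb(|mL|)\O_{V'}=\O_{V'}(-mN)$ for an effective $\QQ$-divisor $N$. Then $P=L_{|V}-N$ is nef. We call $L_{|V}=P+N$ the \emph{decomposition of level $m$}. Fujita approximation for birational graded linear series \cite[Thm.~3.5]{lm}, applied to the restricted series on $V$, gives
\begin{equation}\label{fujita}
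\vol_{X|V}(L)=\sup_m P^d,
\end{equation}
and the supremum is a limit along $m=j!$. We also use the obvious fact that $\vol_{X|V}(L)$ does not decrease when an ample divisor is added to $L$.

\begin{lemma}\label{disk}
For every $d\ge1$ and $\theta<1$ there is $\delta\in(0,\frac12)$ with the following property. Let $P,Q$ be nef classes on a smooth projective variety of dimension $d$, and let $\beta>0$. If
\[ P^d\ge(1-\delta)\beta,\qquad Q^d\ge(1-\delta)\beta,\qquad (P+Q)^d\le2^d(1+\delta)\beta, \]
then $P-\theta Q$ is pseudoeffective.
\end{lemma}

\begin{proof}
We may assume $\beta=1$. By the Khovanskii--Teissier inequalities all the numbers $P^i\cdot Q^{d-i}$ are at least $1-\delta$. The bound on $(P+Q)^d$ then forces them to tend to $1$ as $\delta\to0$. This suffices if $d=1$. If $d\ge2$, let $s$ be maximal with $P-sQ$ pseudoeffective. Diskant's inequality \cite[Thm.~F]{bfj} states that
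\[ \Big((P^{d-1}\cdot Q)^{\frac1{d-1}}-s(Q^d)^{\frac1{d-1}}\Big)^d\le(P^{d-1}\cdot Q)^{\frac d{d-1}}-(P^d)(Q^d)^{\frac1{d-1}}. \]
The right-hand side tends to $0$, so $s\ge\theta$ for small $\delta$.
\end{proof}

\begin{rem}\label{blow}
Let $\pi:Y\to X$ be a composition of normalized blow-ups of ideals which are trivial at a (not necessarily closed) point $\eta$, and let $A$ be an ample $\RR$-divisor on $X$. Then $\pi^*A-F$ is ample for some effective $\QQ$-Cartier divisor $F$ not passing through $\eta$.
\end{rem}

\section{A Harnack inequality}

We will reduce Theorem \ref{main} to the following situation.

\begin{setup}\label{set}
Let $X$ be a normal projective variety, $D$ an $\RR$-Cartier $\RR$-divisor, and $V\subsetneq X$ a smooth subvariety of dimension $d\ge1$, with ideal $\I$ and generic point $\eta$. We assume:
\begin{itemize}
\item[(a)] There is a morphism $p:X\to V$ which is the identity on $V$.
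\item[(b)] There is $L_0$ such that $D-L_0$ is ample and $\B(L_0)\subseteq V$ in a neighbourhood of $\eta$.
\item[(c)] For every subvariety $S\supsetneq V$, every derivation of $\CC(S)$ vanishing on $p^*\CC(V)$ lifts.
\end{itemize}
Fix $m_0$ such that $\fb_0=\fb(|m_0L_0|)$ has zero set $\B(L_0)$. Fix finitely many effective Cartier divisors $D_i$, not containing $V$, whose classes span $N^1(X)_\RR$. Let $\LL$ be the set of rational combinations $L$ of the $D_i$ such that $L-D$ is ample.
\end{setup}

For $v\in X^{\an}$ let $\bar v=p(v)\in V^{\an}\subseteq X^{\an}$. For a valuation $u$ of $\CC(V)$ and $r>0$ define the ball
\[ B(u,r)=\{v\in X^{\an}:\bar v=u,\ v(\I)\ge r\}. \]
It contains $u$, and it shrinks as $r$ grows.

\begin{lemma}\label{loj}
Let $\fa$ be an ideal on $X$.
\begin{itemize}
\item[(i)] If $\bar v(\fa)<v(\I)$, then $v(\fa)=\bar v(\fa)$.
\item[(ii)] Suppose $\I^c\subseteq\fa$ at $\eta$, with $c\ge0$. Then there is an effective divisor $W$ on $V$ such that $v(\fa)\le c\,v(\I)+\bar v(W)$ whenever $v(\I)>\bar v(W)$. (For $c=0$ the first term is omitted.)
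\end{itemize}
\end{lemma}

\begin{proof}
In (i), $v$ and $\bar v$ have the same centre, and $\phi-p^*(\phi_{|V})\in\I$ for every function $\phi$ regular there. This gives the claim. For (ii), the ideal $\mathfrak e=(\fa:\I^c)$ is trivial at $\eta$, so we can choose $W$ with $\O_V(-W)\subseteq\mathfrak e\O_V$. If $v(\I)>\bar v(W)$, then $v(\mathfrak e)\le\bar v(W)$ by (i), and we conclude from $\mathfrak e\I^c\subseteq\fa$.
\end{proof}

In particular there are an integer $c_0$ and an effective divisor $W_*$ on $V$ such that
\begin{equation}\label{c0}
\sigma_{L_0}(v)\le\tfrac1{m_0}v(\fb_0)\le c_0\,v(\I)\quad\text{whenever }v(\I)>\bar v(W_*).
\end{equation}

The point of the next statement is that $C$ depends neither on the divisor nor on the radius.

\begin{prop}\label{harnack}
In Setting \ref{set} there are an integer $C\ge1$ and an effective divisor $W_0$ on $V$ with the following property. Let $L\in\LL$, let $u$ be a valuation of $\CC(V)$, let $r>u(W_0)$ and let $a\in\RR$. If $\sigma_L\ge a$ on $B(u,r)$, then
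\[ \sigma_L(v)-a\le C\,(\sigma_L(u)-a)\quad\text{for all }v\in B(u,Cr). \]
\end{prop}

\begin{proof}
We show, by Noetherian induction on a closed subset $S\subseteq X$, that $C$ and $W_0$ can be found for those $v$ whose support lies in $S$. Enlarging $C$ and $W_0$ does no harm, so we may assume that $S$ is irreducible. If $V\not\subseteq S$, then for suitable $W_0$ there are no such $v$, by Lemma \ref{loj}(ii) with $c=0$. If $S=V$, then $v=u$. So assume $S\supsetneq V$.

\smallskip
\emph{Step 1: choices.} Let $G\ge\sum D_i$ be an ample Cartier divisor not containing $V$, and let $U$ be its affine complement. By (c), after clearing denominators, there are derivations $\xi_1,\dots,\xi_l$ of $\O(U)$ which preserve the ideal of $S$ and induce a basis of $\Der_{\CC(V)}(\CC(S))$. Choose a closed subset $S'\subsetneq S$, containing $V$ and $S\cap G$, such that $S\setminus S'$ is smooth over $V$ and the $\xi_j$ form a frame of its relative tangent bundle. Let $C'$ and $W_0'$ be given by the induction hypothesis for $S'$.

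Let $\widetilde S\to S$ be a resolution which is an isomorphism over $S\setminus S'$, and such that the reduced preimage $E$ of $S'$ is a simple normal crossing divisor. Denote by $E_i$ the components of $E$ which dominate $V$. By generic smoothness there is an effective divisor $W_1$ on $V$ such that $\widetilde S$ and the $E_i$ are smooth over $V\setminus W_1$, and $E\le\sum E_i+p^*W_1$.

For each $i$, cover $\widetilde S$ by finitely many affine open sets $\Omega$, each lying over an affine open subset of $V$, on which $E_i$, $E$, $p^*W_1$ and $G$ have equations $y$, $g$, $w$ and $\gamma$. The map
\[ \Der_V(\O(\Omega))\to\O(\Omega)/(y),\qquad\partial\mapsto\partial y, \]
is surjective after inverting $w$. Replacing $W_1$ by a multiple, we can therefore fix on each chart a derivation $\partial$ of $\O(\Omega)$ over $V$ with
\begin{equation}\label{transv}
\partial y\equiv w\pmod y.
\end{equation}
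Set $W_0=W_0'+W_1+W_*+G_{|V}$. In what follows, $c$ denotes positive constants which depend only on the choices made so far.

Let $L,u,r,a$ be as in the statement. Let $v\in B(u,Cr)$ have support in $S$ but not in $S'$, where $C\ge C'$ is still to be chosen. We regard $v$ as a semivaluation on $\widetilde S$ and put $\rho=\max_iv(E_i)<\infty$. Since $V\subseteq S'$ and $u(W_1)<r$, we have
\[ Cr\le v(\I)\le c\,v(E),\qquad v(E)\le c\rho+r. \]
Hence, if $C$ is large enough,
\begin{equation}\label{rho}
\rho\ge(C'+3)r,\qquad v(E)\le c\rho,\qquad v(\I)\le c\rho.
\end{equation}
Fix $i$ with $v(E_i)=\rho$, and one of the corresponding charts $\Omega$ containing the centre of $v$.

Let $m$ be sufficiently divisible and let $f\in H^0(X,mL)$, viewed as a regular function on $U$. By Lemma \ref{loj}(i), every $v'\in B(u,r)$ agrees with $u$ on $G$ and on the $D_i$. So, setting $\ell=u(L)$, the value of $v'$ on $f$ \emph{as a section of $mL$} is $v'(f)+m\ell$.

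\smallskip
\emph{Step 2: differentiating sections.} We claim that there is a constant $\Lambda\ge1$, depending only on the choices in Step 1, such that
\begin{equation}\label{diff}
m\,\sigma_L(v)\le v(\partial^nf)+m\ell+\Lambda n\rho\quad\text{for all }n\ge0.
\end{equation}
Choose $e$ such that every $\xi_j$ has poles bounded by $(e-1)G$. Let $\xi^J$ be a composition of $|J|$ of the $\xi_j$. Since $D_i\le G$, Leibniz's rule gives $\xi^Jf\in H^0(X,mL+e|J|G)$. Choose an integer $q>0$ such that $q(D-L_0)-eG$ is ample. Then $\sigma_{qL-eG}\le q\sigma_{L_0}$ for all $L\in\LL$. By subadditivity, \eqref{c0} and \eqref{rho},
\begin{align*}
m\,\sigma_L(v)\le(m+q|J|)\sigma_L(v)&\le\sigma_{mL+e|J|G}(v)+|J|\,\sigma_{qL-eG}(v)\\
&\le v(\xi^Jf)+m\ell+c|J|\rho.
\end{align*}
On the other hand, $\partial=\sum a_j\xi_j$ on $\Omega$, with $a_j\in\O(\Omega)[g^{-1}]$. By induction on $n$ we get
\[ \partial^n=\sum_{|J|\le n}a_{n,J}\,\xi^J,\qquad a_{n,J}\in g^{-cn}\O(\Omega). \]
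Thus $v(\partial^nf)\ge\min_{|J|\le n}v(\xi^Jf)-cn\rho$, and \eqref{diff} follows.

\smallskip
\emph{Step 3: a disc joining $v$ to $S'$.} Let $\mathcal H$ be the completed residue field of $v$. Let $\mathcal A$ be the ring of series $\sum b_n\tau^n\in\mathcal H[[\tau]]$ with $v(b_n)+nr\to+\infty$. Taylor expansion
\[ \Phi(\phi)=\sum_{n\ge0}\frac{(\partial^n\phi)(v)}{n!}\,\tau^n \]
is a ring homomorphism $\O(\Omega)\to\mathcal A$, because all the coefficients have nonnegative value. As $v(\gamma)=u(G)<r$, the series $\Phi(\gamma)$ is a unit of $\mathcal A$. So $\Phi$ extends, by the same formula, to $\O(\Omega)[\gamma^{-1}]$, which contains the restriction of $f$. Composing $\Phi$ with Gauss valuations, we get for every $t\ge r$ a semivaluation
\[ v_t(\phi)=\min_{n\ge0}\{v(\partial^n\phi)+nt\}. \]
Since $\partial$ is a derivation over $V$, we have $\bar v_t=u$. Also $v_t(\I)\ge\min\{v(\I),t\}$. Therefore $v_t\in B(u,r)$.

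The constant term of $\Phi(y)$ has value $\rho$. By \eqref{transv} and \eqref{rho}, its linear coefficient has value $u(W_1)<r<\rho/2$. By Hensel's lemma, $\Phi(y)$ has a root $\tau_0\in\mathcal H$ of value
\[ t_0=\rho-u(W_1)\in(\rho-r,\rho]. \]
Define a semivaluation by $v'(\phi)=v(\Phi(\phi)(\tau_0))$. Then $v'(y)=+\infty$, so the support of $v'$ in $X$ lies in $S'$. Moreover $\bar v'=u$, and $v'\ge v_{t_0}$ on $\O(\Omega)[\gamma^{-1}]$. In particular $v'\in B(u,C'r)$, and the induction hypothesis gives
\begin{equation}\label{ind}
\sigma_L(v')-a\le C'(\sigma_L(u)-a).
\end{equation}

\smallskip
\emph{Step 4: concavity.} Suppose $v'(f)<\infty$. The function $F(t)=\frac1mv_t(f)+\ell-a$ is finite, concave and nondecreasing on $[r,\infty)$, and $F(r)\ge\sigma_L(v_r)-a\ge0$. Note that $t_0\le\Lambda\rho$ and $t_0-r\ge\rho/2$. By \eqref{diff} and concavity,
\[ \sigma_L(v)-a\le F(\Lambda\rho)\le\frac{\Lambda\rho-r}{t_0-r}\,F(t_0)\le2\Lambda\Big(\frac{v'(f)}m+\ell-a\Big). \]
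The semivaluation $v'$ does not depend on $m$ or $f$. Taking the infimum over them, we obtain $\sigma_L(v)-a\le2\Lambda(\sigma_L(v')-a)$. By \eqref{ind}, it suffices to take $C\ge2\Lambda C'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The following lemma removes $V$ from a base locus, given a bound on the base ideal near the boundary of a tube. It uses only condition (a) of Setting \ref{set}.

\begin{lemma}\label{glue}
Let $L$ be a Cartier divisor on $X$ and $\fb\ne0$ an ideal such that $\fb\otimes\O_X(L)$ is globally generated. Let $\Gamma$ and $W$ be effective integral divisors on $V$, with $L_{|V}-\Gamma$ nef. Assume there is $c>0$ such that
\[ v(\fb)\le\bar v(\Gamma)+c\,\big(v(\I)-\bar v(W)\big) \]
for every valuation $v$ of $\CC(X)$ with $v(\I)>\bar v(W)$. Then $V\not\subseteq\B(L+A)$ for every ample $\QQ$-Cartier $\QQ$-divisor $A$.
\end{lemma}

\begin{proof}
The ideals $\fa=\fb+\O_X(-p^*\Gamma)$ and $\mathfrak d=\I+\O_X(-p^*W)$ are trivial at $\eta$. On the normalized blow-up $Y$ of $\fa\mathfrak d$, write
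\[ \fa\O_Y=\O_Y(-F),\qquad\fb\O_Y=\fb'\cdot\O_Y(-F),\qquad\I\O_Y=\I'\cdot\mathfrak d\O_Y. \]
For a valuation $v$ of $\CC(X)$ we have
\[ v(\fb')=\max\{0,v(\fb)-\bar v(\Gamma)\},\qquad v(\I')=\max\{0,v(\I)-\bar v(W)\}. \]
By the hypothesis and by density, $v(\fb')\le c\,v(\I')$ on the whole open subset $\{v(\I')>0\}$ of $Y^{\an}$.

It follows that an irreducible component of $\Z(\fb')$ which meets $\Z(\I')$ is contained in it. Indeed, otherwise a valuation of its function field centred in $\Z(\I')$ would satisfy $v(\fb')=+\infty$ and $0<v(\I')<+\infty$. Hence $\fb'=\fb'_1\fb'_2$, where $Z=\Z(\fb_1')$ is contained in $\Z(\I')$ and $\Z(\fb_2')$ is disjoint from $\Z(\I')$. Since $\eta\in\Z(\I')$, the ideal $\fb'_2$ is trivial at $\eta$.

Let $Y'$ be the normalized blow-up of $\fb_2'$, write $\fb'_2\O_{Y'}=\O_{Y'}(-F')$, and set $M=L-F-F'$. Then $M$ is globally generated outside $Z$. In a neighbourhood of $Z$ we have $F'=0$, and also $F=p^*\Gamma$, because $\fb'+\O_Y(F-p^*\Gamma)=\O_Y$. As $Z$ maps into $V$, the restriction $M_{|Z}$ is the pull-back of $L_{|V}-\Gamma$. Therefore $M$ is nef.

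By Remark \ref{blow}, the pull-back $M+A+F+F'$ of $L+A$ is the sum of an ample divisor and of an effective one not passing through $\eta$. Since $X$ is normal, sections descend to $X$, and the lemma follows.
\end{proof}

\begin{prop}\label{key}
In Setting \ref{set}, if $\beta=\vol^+_{X|V}(D)$ is positive, then $V\not\subseteq\B_+(D)$.
\end{prop}

\begin{proof}
Since $\beta>0$, we have $V\not\subseteq\B(L)$ whenever $L-D$ is ample. Hence also $V\not\subseteq\B_+(L)$ for all such $L$. Let $C$ and $W_0$ be given by Proposition \ref{harnack}. Let $\delta$ be given by Lemma \ref{disk} for $\theta=1-\frac1{2C}$.

\smallskip
\emph{Step 1: a lower bound in a fixed tube.} Choose $L_1\in\LL$ with $\vol_{X|V}(L_1)\le(1+\delta)\beta$. By Lemma \ref{loj}(ii) there is an ample divisor $W\ge W_0+W_*$ on $V$, containing $V\cap\B_+(L_1)$, such that no $v$ with $v(\I)>\bar v(W)$ has support in $\B_+(L_1)$. Let $H$ be an ample divisor on $V$ with $H-L_{1|V}$ ample. Fix a rational $\kappa>0$ with
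\begin{equation}\label{kappa}
12d\kappa\,(H^{d-1}\cdot W)<\beta.
\end{equation}

By Proposition \ref{cont}, $\sigma_{L_1}$ is continuous on the compact set
\[ T=\{v:\bar v(W)=1,\ v(\I)\ge2\}. \]
By Dini's theorem and \eqref{fujita}, we can choose a sufficiently divisible $m_1$ such that the ideal $\fb_1=\fb(|m_1L_1|)$ and the decomposition $L_{1|V}=P_1+N_1$ of level $m_1$ satisfy
\[ \tfrac1{m_1}v(\fb_1)\le\sigma_{L_1}(v)+\kappa/C\quad\text{on }T,\qquad P_1^d\ge(1-\delta)\beta. \]
Let $K\ge2$ be an integer larger than the maximum of $v(\fb_1)$ on $T$. Lemma \ref{loj}(i) shows that, for every valuation $u$ of $\CC(V)$ with $u(W)=1$,
\begin{equation}\label{low}
\sigma_{L_1}\ge u(N_1)-\kappa/C\quad\text{on }B(u,K).
\end{equation}
Recall Siu's criterion \cite[Thm.~2.2.15]{laz}: if $P,Q$ are nef and $P^d>d\,P^{d-1}\cdot Q$, then $P-Q$ is big. Since $P_1^{d-1}\cdot W\le H^{d-1}\cdot W$, it follows from \eqref{kappa} that $P_1-6\kappa W$ is big.

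Set $R=CK+1$, and fix a rational $t\in(0,1)$ so small that
\begin{equation}\label{t}
(1-t)\kappa W+t(L_{0|V}-c_0RW)\quad\text{is ample.}
\end{equation}
Only now do we choose $L\in\LL$. We take it so close to $D$ that $L_1-L$ and $D-L'$ are ample, where
\[ L'=(1-t)L+tL_0. \]

\smallskip
\emph{Step 2: an upper bound in a smaller tube.} By \eqref{fujita}, there is a decomposition $L_{|V}=P+N$ of some level with $P^d\ge(1-\delta)\beta$. We may assume that $P$ and $P_1$ live on the same resolution $V'$ of $V$. Again by \eqref{fujita},
\[ (P+P_1)^d\le\vol_{X|V}(L+L_1)\le\vol_{X|V}(2L_1)\le2^d(1+\delta)\beta. \]
So $P-\theta P_1$ is pseudoeffective, by Lemma \ref{disk}. On $V'$ define
\[ \Xi=CN-(C-1)N_1+\kappa W. \]
Let $u$ be a valuation of $\CC(V)$ with $u(W)=1$. We have $\sigma_L\ge\sigma_{L_1}$ and $\sigma_L(u)\le u(N)$. By \eqref{low}, Proposition \ref{harnack} applies with $r=K$ and $a=u(N_1)-\kappa/C$. It gives
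\begin{equation}\label{up}
\sigma_L\le u(\Xi)\quad\text{on }B(u,CK).
\end{equation}
In particular $u(\Xi)\ge0$ for all such $u$. As $N_1$ is supported over $W$, this shows that $\Xi$ is effective.

The class
\[ L_{|V}-2\kappa W-\Xi=C(P-\theta P_1)+\tfrac12(P_1-6\kappa W)+(C-1)(L_1-L)_{|V} \]
is big. Hence there is an effective $\QQ$-divisor $\Gamma_1\sim_\QQ L_{|V}-2\kappa W$ on $V$ whose pull-back to $V'$ is at least $\Xi$.

Consider the open set
\[ O=\{v:0<CK\,\bar v(W)<v(\I)<+\infty\}. \]
By \eqref{up} and homogeneity, $\sigma_L(v)\le\bar v(\Gamma_1)$ for the valuations of $\CC(X)$ in $O$. By \eqref{c0}, no point of $O$ has support in $\B(L_0)$, which contains $\B_+(L)$. So $\sigma_L$ is continuous on $O$, by Proposition \ref{cont}, and the inequality holds on all of $O$ by density.

\smallskip
\emph{Step 3: gluing.} Apply Dini's theorem on the compact set
\[ \Sigma=\{v:\bar v(W)=1,\ R\le v(\I)\le R+1\}\subset O. \]
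For sufficiently divisible $m_2$, the ideal $\fb_2=\fb(|m_2L|)$ satisfies $\frac1{m_2}v(\fb_2)\le\bar v(\Gamma_1+\kappa W)$ on $\Sigma$. It also contains $\fb_0^{m_2/m_0}$, because $L-L_0$ is ample.

Let $v$ be a valuation of $\CC(X)$ such that $h=v(\I)-R\,\bar v(W)$ is positive. If $h\le\bar v(W)$, then a multiple of $v$ lies in $\Sigma$. Otherwise $v(\I)\le(R+1)h$, and \eqref{c0} applies. In both cases
\[ \tfrac1{m_2}v(\fb_2)\le\bar v(\Gamma_1+\kappa W)+c_0(R+1)h. \]
Moreover, by \eqref{c0},
\[ \tfrac1{m_0}v(\fb_0)\le\bar v(c_0RW)+c_0h. \]
Put $\Gamma=(1-t)(\Gamma_1+\kappa W)+tc_0RW$. Then $L'_{|V}-\Gamma$ is ample, by \eqref{t}. For sufficiently divisible $n$, Lemma \ref{glue} therefore applies to the divisors $nL'$, $n\Gamma$, $RW$ and to the ideal
\[ \fb=\fb_2^{\,n(1-t)/m_2}\,\fb_0^{\,nt/m_0}. \]
So $V\not\subseteq\B(L'+A)$ for every ample $A$. For small $A$ the divisor $D-L'-A$ is ample, whence $V\not\subseteq\B_+(D)$.
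\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $V=X$, then $D$ is not big, and the statement is the continuity of the volume \cite[Thm.~2.2.44]{laz}. So let $V\ne X$. We have $\dim V\ge1$, because $\B_+(D)$ has no isolated points (\cite[Prop.~1.1]{elmnp2}; see \cite{bcl} for normal $X$). Suppose, for a contradiction, that $\vol^+_{X|V}(D)>0$.

Let $k$ be as in Definition \ref{mod}. Adjoining to $k$ lifts of a transcendence basis of $\CC(V)/k$, we get a subfield $k'\subseteq\O_{X,V}$ over which $\CC(V)$ is finite. Let $k''$ be a Galois closure of $\CC(V)/k'$. The algebra $\O_{X,V}\otimes_{k'}k''$ is finite \'etale over $\O_{X,V}$, and its residue field at every maximal ideal is $k''$. Let $\pi:X'\to X$ be the normalization of $X$ in the fraction field of one of its connected factors. Then $\pi$ is finite, and \'etale over the generic point of $V$. If $V_1,\dots,V_s$ are the subvarieties of $X'$ mapping onto $V$, then $k''\subseteq\O_{X',V_i}$ maps isomorphically onto $\CC(V_i)$.

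Fix $i$ and a resolution $\widetilde V\to V_i$. The inclusion $k''\subseteq\O_{X',V_i}$ gives a rational map $X'\dashrightarrow\widetilde V$, defined at the generic point of $V_i$. The normalization $Y$ of its graph is the normalized blow-up of an ideal which is trivial at that point. The natural map from $\widetilde V$ to the graph lifts to $Y$ generically, hence everywhere, since $\widetilde V$ is normal. It is a section of the projection $p:Y\to\widetilde V$. We identify $\widetilde V$ with its image, and we denote by $\psi:Y\to X$ the induced morphism, which is \'etale at the generic point of $\widetilde V$.

We check that $(Y,\psi^*D,\widetilde V)$ is as in Setting \ref{set}. Condition (a) holds by construction. For (b), take $L_0$ on $X$ with $D-L_0$ ample and $\B(L_0)=\B_+(D)$. By Remark \ref{blow} there is an effective $F$, not containing $\widetilde V$, with $\psi^*(D-L_0)-F$ ample. Since $V$ is a component of $\B(L_0)$, the divisor $\psi^*L_0+F$ is as required.

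For (c), let $\widetilde S\supsetneq\widetilde V$ be a subvariety. Then $S=\psi(\widetilde S)$ strictly contains $V$, and $\psi$ is \'etale at the generic point of $\widetilde S$. So a derivation of $\O_{X,S}$ preserving the maximal ideal extends to a derivation of $\O_{Y,\widetilde S}$ with the same property. The extensions of the $k$-derivations of $\CC(S)$ span $\Der_k(\CC(\widetilde S))$, and the derivations which lift form a $\CC(\widetilde S)$-subspace. As $k\subseteq k''$, condition (c) follows.

Pulling back sections shows that $\vol^+_{Y|\widetilde V}(\psi^*D)\ge\vol^+_{X|V}(D)>0$. By Proposition \ref{key}, $\widetilde V\not\subseteq\B_+(\psi^*D)$. Hence $V_i\not\subseteq\B(\pi^*L)$ for every $L$ close enough to $D$.

Choose such an $L$, working for all $i$, with $D-L$ ample. A multiple of $\pi^*L$ has a section which vanishes identically on none of the $V_i$. Its norm is a section of a multiple of $L$ which does not vanish identically on $V$. This contradicts $V\subseteq\B_+(D)\subseteq\B(L)$.
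\end{proof}

\section{Varieties with countably many singularity types}

For a point $x$ of a complex space $Y$, let $\operatorname{Iso}(Y,x)$ be the set of points at which the germ of $Y$ is isomorphic to $(Y,x)$. Ephraim's theorem \cite{eph} states that this set is a submanifold near $x$, and that $(Y,x)$ is the product of its germ at $x$ with another germ. In particular, every vector tangent to it at $x$ is the value of a local holomorphic vector field on $Y$.

\begin{lemma}\label{iso}
Let $U\to B$ be a morphism of varieties whose general fibres have countably many singularity types. Let $S\subseteq U$ be a subvariety dominating $B$. Then every $\CC(B)$-derivation of $\CC(S)$ lifts.
\end{lemma}

\begin{proof}
Shrink $B$, and shrink $U$ around the generic point of $S$. We may then assume that $B$ is affine, $U\subseteq\mathbb A^N$ is closed, the fibres $U_b$ are reduced and have countably many singularity types, and $S$ is smooth over $B$. By generic flatness we may also assume that $\Der_B(\O_U)$ commutes with restriction to the fibres, and that its image in $T_{\mathbb A^N}|_S$ is a subbundle $\mathcal T$.

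Each $U_b$ is a countable union of submanifolds as in Ephraim's theorem. By Baire's theorem, every component of $S_b$ has a nonempty Euclidean open subset contained in one of them. At a point $x$ of such a subset, all vectors in $T_xS_b$ are values of holomorphic vector fields on $U_b$. They are then values of algebraic ones, because the sheaf of derivations commutes with analytification.

Thus $T_{S/B}\subseteq\mathcal T$ at a Zariski dense set of points, and hence everywhere. So, given a $\CC(B)$-derivation $\delta$ of $\CC(S)$, there is a derivation $\xi$ of $\O_{U,S}$ such that $(\xi\phi)_{|S}=\delta(\phi_{|S})$ when $\phi$ is a coordinate function. By Leibniz's rule this holds for all $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fam}]
By Lemma \ref{iso}, the field $k=\CC(B)$ satisfies Definition \ref{mod}. So Theorem \ref{main} applies.
\end{proof}

We recall the definition of moving Seshadri constants \cite[\S6]{elmnp2}, \cite[\S7.1]{mur}. If $x\in\B_+(D)$, then $\varepsilon(\|D\|;x)=0$. Otherwise $\varepsilon(\|D\|;x)$ is the supremum of the Seshadri constants $\varepsilon(A;x)$ over all decompositions $\mu^*D\equiv A+E$. Here $\mu:X'\to X$ is a projective birational morphism which is an isomorphism near $x$, $A$ is an ample $\QQ$-divisor, and $E$ is effective and does not pass through $x$.

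\begin{proof}[Proof of Corollary \ref{count}]
Let $V$ be a component of $\B_+(D)$. A subvariety $S\supsetneq V$ has dimension at least $2$, so it meets the open subset of $X$ with countably many singularity types. By Lemma \ref{iso}, with $B$ a point, the field $k=\CC$ satisfies Definition \ref{mod}. Theorem \ref{main} now gives \eqref{lim}, and hence $V\subseteq\Null(D)$. This proves (i).

The function $\varepsilon(\|\cdot\|;x)$ is concave, hence continuous, on the open convex cone where $x\notin\B_+$ \cite[Prop.~7.1.2]{mur}. So suppose $x\in\B_+(D)$, and let $V$ be a component of $\B_+(D)$ through $x$, of dimension $d$. Given $\epsilon>0$, by (i) there is $L$ with $L-D$ ample and $\vol_{X|V}(L)\le\epsilon^d$.

For $D'$ near $D$ the divisor $L-D'$ is still ample. Let $\mu^*D'\equiv A+E$ be a decomposition as above, and let $V'$ be the strict transform of $V$. Then $x\notin\B_+(\mu^*L-A)$, so
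\[ \varepsilon(A;x)^d\le A^d\cdot V'\le\vol_{X'|V'}(\mu^*L)=\vol_{X|V}(L)\le\epsilon^d. \]
Therefore $\varepsilon(\|D'\|;x)\le\epsilon$, which proves (ii).
\end{proof}

\begin{thebibliography}{ELMNP2}

\bibitem[Bir]{bir} C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. {\bf 368} (2017).

\bibitem[BCL]{bcl} S.~Boucksom, S.~Cacciola, A.~F.~Lopez, \emph{Augmented base loci and restricted volumes on normal varieties}, Math. Z. {\bf 278} (2014).

\bibitem[BFJ]{bfj} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. {\bf 18} (2009).

\bibitem[BJ]{bj} S.~Boucksom, M.~Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. {\bf 31} (2022).

\bibitem[CL]{cl} S.~Cacciola, A.~F.~Lopez, \emph{Nakamaye's theorem on log canonical pairs}, Ann. Inst. Fourier {\bf 64} (2014).

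\bibitem[CMM]{cmm} P.~Cascini, J.~McKernan, M.~Musta\c{t}\u{a}, \emph{The augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. {\bf 57} (2014).

\bibitem[CT]{ct} T.~Collins, V.~Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. {\bf 202} (2015).

\bibitem[DDL]{ddl} T.~Darvas, E.~Di Nezza, C.~H.~Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. {\bf 771} (2021).

\bibitem[ELMNP1]{elmnp1} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye, M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier {\bf 56} (2006).

\bibitem[ELMNP2]{elmnp2} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye, M.~Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. {\bf 131} (2009).

\bibitem[Eph]{eph} R.~Ephraim, \emph{Isosingular loci and the Cartesian product structure of complex analytic singularities}, Trans. Amer. Math. Soc. {\bf 241} (1978).

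\bibitem[FHX]{fhx} Y.~Fang, J.~Han, M.~Xia, \emph{The envelope property for unibranch projective varieties}, arXiv:2611.26301.

\bibitem[Laz]{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM]{lm} R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009).

\bibitem[Lop]{lop} A.~F.~Lopez, \emph{Augmented base loci and restricted volumes on normal varieties, II: the case of real divisors}, Math. Proc. Cambridge Philos. Soc. {\bf 159} (2015).

\bibitem[Mur]{mur} T.~Murayama, \emph{Seshadri constants and Fujita's conjecture via positive characteristic methods}, Ph.D. thesis, arXiv:1905.03839.

\bibitem[N1]{n1} M.~Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. {\bf 318} (2000).

\bibitem[N2]{n2} M.~Nakamaye, \emph{Base loci of linear series are numerically determined}, Trans. Amer. Math. Soc. {\bf 355} (2003).

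\bibitem[Sai]{sai} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980).

\bibitem[Wu]{wu} L.~Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\end{thebibliography}

\end{document}
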